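\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\occ}{\ensuremath{\mathrm{occ}}}
\newcommand{\nxt}{\ensuremath{\mathrm{next}}}
\newcommand{\out}{\ensuremath{\mathrm{out}}}
\newcommand{\last}{\ensuremath{\mathrm{last}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\par\medskip}

\title{Tight Bounds for Multi-String Searching in Packed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-string matching problem asks for all $\occ$ occurrences, in a text of length $n$, of a set of patterns of total length $m$. The Aho-Corasick automaton finds them in time $O(n+\occ)$. For a single pattern over an alphabet of size $\sigma$, packing the text into machine words speeds up the search by a factor $\log_\sigma n$, and Bille [CPM 2009] asked if the same is possible for many patterns. We show that no replacement of the automaton by a data structure of near-linear size achieves this, and we determine the exact trade-off. If the patterns are preprocessed into $\lambda m$ bits, where $\lambda$ lies between the word length and a small power of $m$, the optimal search time is
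$$
\Theta\left(\frac{n}{\ceil{\log_\sigma \lambda}}+\occ\right).
$$
Thus, with logarithmic word length and $m\log^{O(1)}m$ space, the best speed-up on binary strings is $\Theta(\log\log m)$, and on alphabets of size at least $\log m$ the Aho-Corasick algorithm is optimal even for packed texts. The lower bound is unconditional. It allows randomization, arbitrary word operations, random access to an arbitrarily long text, and $m/\lambda^{O(1)}$ words of workspace. Some limit on the workspace is necessary. For online algorithms we obtain tight bounds on the total time with no assumption on space.
\end{abstract}

\section{Introduction}
In the \emph{multi-string matching problem}, also called dictionary matching, we have a set $\PP$ of non-empty patterns of total length at most $m$ and a text $Q$ of length $n$. We must list the $\occ$ occurrences of the patterns in $Q$. The standard solution is due to Aho and Corasick~\cite{AC}. It turns $\PP$ into an automaton of $O(m)$ words and feeds it the characters of $Q$ one by one, in time $O(n+\occ)$.

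A text over an alphabet of size $\sigma$ fits in $O(n/\log_\sigma n)$ machine words, so linear time need not be optimal. For one pattern it is not: Bille~\cite{Bille} simulates the Knuth-Morris-Pratt automaton on a packed text in time $O(n/\log_\sigma n+m+\occ)$. He asked whether multi-string matching admits a similar speed-up. The known ways to accelerate the Aho-Corasick automaton in the worst case need much larger tables, few patterns, or long patterns~\cite{Fre,Bel12}. In this paper we prove that this is unavoidable, with upper and lower bounds that agree up to constant factors.

\subsection{Setup and Results}
The alphabet is $\Sigma=\{0,\ldots,\sigma-1\}$ with $\sigma\ge2$. Words have $w\ge\log(n+m+\sigma)$ bits, and the text is stored with $\Theta(w/\log\sigma)$ characters per word. Logarithms without a base are binary.

A \emph{matcher} preprocesses $\PP$ into a read-only \emph{table}. It is then given random access to a read-only text, and it writes the occurrences, in any order, to a write-only output. Everything else that it keeps during the search is its \emph{workspace}. We write the size of the table as $\lambda m$ bits for an integer $\lambda\ge w$, so linear space means $\lambda=\Theta(w)$.

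Our upper bounds are for the word RAM with multiplication. Our lower bounds are for the cell-probe model. There, a step reads one word of the table (a \emph{probe}), reads one word of the text, or reports one occurrence. Preprocessing, computation and random bits are free, and on each input the output need only be correct with probability $2/3$. Below, $c$ is a sufficiently large constant. We have not optimized the exponents.

\begin{theorem}\label{thm:main}
Let $w\le\lambda\le m^{1/200}$, $n\ge c\log m$, and $r=\ceil{\log_\sigma\lambda}$.
\begin{enumerate}
\item[(i)] There is a matcher with a table of $O(\lambda m)$ bits and $O(1)$ words of workspace that searches in time $O(n/r+\occ)$.
\item[(ii)] Every matcher with a table of $\lambda m$ bits and at most $m/\lambda^{100}$ words of workspace needs expected time $\Omega(n/r)$ on some input with $\occ\le n/\lambda$.
\item[(iii)] If $n\le m/\lambda^{100}$, this lower bound holds with unlimited workspace and on an input with $\occ=0$, even if the matcher only has to decide whether some pattern occurs.
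\end{enumerate}
\end{theorem}

In linear space the speed-up over Aho-Corasick is therefore $\Theta(\ceil{\log_\sigma w})$, although a word holds $\Theta(w/\log\sigma)$ characters. For $\sigma\ge w$ packing gives no asymptotic gain.

Bille's bound also counts the preprocessing, and his algorithm scans the text from left to right. In that setting we need no assumption on space. Call a word RAM algorithm \emph{online} if it first gets $\PP$, then receives the words of $Q$ in order, and reports each occurrence with a delay of $O(1)$ words. It may store whatever it likes.

\begin{theorem}\label{thm:online}
Let $w=\Theta(\log n)$, $m\le n$, and $r=\ceil{\log_\sigma(nw/m)}$. There is an online algorithm with total expected time $O(n/r+m+\occ)$. Every online algorithm needs total expected time $\Omega(n/r)$ on some input with $\occ=0$.
\end{theorem}

The term $m$ is dominated by $n/r$ whenever $m\le n/\log\log n$. Finally, we determine how long the patterns must be before packing pays off.

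\begin{theorem}\label{thm:long}
Let $w=\Theta(\log m)$, $w\le\lambda\le w^{O(1)}$, and $\sigma\le m$. Suppose that all patterns have length at least $y$, where $y\le\log_\sigma m\cdot\log_w m$, and that $n\ge c(y+\log m)$. Then (i)--(iii) of Theorem~\ref{thm:main} hold with
$$r=\max\{1,\ \log_\sigma w,\ y/\log_w m\}.$$
\end{theorem}

On binary strings, the full speed-up $\log m$ is thus possible exactly when the patterns have length $\Omega(\log^2m/\log\log m)$.

Our lower bounds leave out algorithms that are offline and also use almost linear workspace. For these the bounds are false. Kempa and Kociumaka~\cite{KK23} index a packed binary text in time $O(n/\sqrt{\log n})$, after which the occurrences of a pattern $P$ are counted in time $O(|P|/\log n+\log^\varepsilon n)$. For $m\le n$ there are $O(n/\log n)$ distinct patterns, so an input without occurrences is handled in time $O(n/\sqrt{\log n})$. For $m=n$, Theorem~\ref{thm:online} requires $\Omega(n/\log\log n)$ time, and so it separates online from offline matching.

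\subsection{Techniques}
Group the characters into digits of $\Theta(\log\lambda)$ bits, and let each pattern consist of $h=\Theta(\log_\lambda m)$ digits. A window of $h$ digits sliding over the text traces a path in a butterfly graph, and the patterns mark edges of this graph. P\u{a}tra\c{s}cu~\cite{Pat} showed that testing one path for a marked edge takes $\Omega(h)$ probes. This gives the desired bound for a text of $O(\log m)$ characters. The difficulty is to show that the cost does not amortize over a long text. The offline algorithm above shows that it can, so no general direct sum principle applies. We use two arguments, depending on the length of the text.

For texts shorter than the dictionary we reduce from lopsided set disjointness. P\u{a}tra\c{s}cu saves communication by running many queries in parallel. We cannot do so, since one long search may be entirely sequential. Following Wang and Yin~\cite{WY}, we record only the unordered set of probed cells. This record is not the transcript of a protocol, but it does partition the inputs into rectangles. We show that this is enough for an information argument with two-sided error.

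For longer texts the matcher has time to read its whole table many times. We cut the search into phases, as in Borodin and Cook~\cite{BC}, and bound the number of occurrences found in one phase. A certificate argument cannot do this, because one probe suffices to confirm an occurrence. We therefore count the occurrences that the phase does \emph{not} find. For a random dictionary, $\tau$ probes leave all but $O(\tau)$ windows of the text nearly unbiased. Those windows contain almost their expected number of occurrences. The total number of occurrences is also close to its expectation, so few remain for the phase to report.

\subsection{Related Work}
For one pattern, Ben-Kiki et al.~\cite{BK} improved the search time of~\cite{Bille} to $O(n\log\sigma/w+\occ)$ with constant extra space, using two specialized word instructions.

For many patterns, Fredriksson's super-alphabet technique~\cite{Fre} reads $k$ characters per step using $O(m\sigma^k)$ words. Theorem~\ref{thm:main} shows that this simple method is optimal once $\sigma^k\ge w^{\Omega(1)}$. Our upper bound improves on it only near linear space. Belazzougui~\cite{Bel12} gave a partial answer to Bille's question. For $d$ patterns of length at least $y$, his linear-space structure searches in time
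$$O\left(n\left(\frac{\log d+\log y+\log\log m}{y}+\frac{\log\sigma}{w}\right)+\occ\right).$$
He reduces matching to rectangle stabbing, and notes that the latter has a lower bound. Our upper bounds build on this reduction and on his ordering of the states~\cite{Bel10}.

Kempa and Kociumaka~\cite{KK25} showed that offline dictionary matching is equivalent to an offline stabbing problem for dyadic rectangles. They use its presumed hardness to give conditional lower bounds for many other problems on packed strings. The certificate bounds of Wang and Yin~\cite{WY} cover batches of butterfly queries, and their method gives the deterministic case of our Lemma~\ref{lem:short}. We know of no earlier unconditional lower bound for searching a packed text with a preprocessed dictionary, beyond the cost of reading and reporting.

\subsection{Outline}
Sec.~\ref{sec:ac} recalls the Aho-Corasick automaton and proves the upper bounds. Sec.~\ref{sec:hard} defines the hard inputs. The lower bounds for short and long texts are in Secs.~\ref{sec:short} and~\ref{sec:longtext}. We derive the three theorems in Sec.~\ref{sec:together}, and Sec.~\ref{sec:remarks} discusses what remains open.

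\section{The Aho-Corasick Automaton and Packed Texts}\label{sec:ac}
The states of the automaton are the at most $m+1$ prefixes of patterns. After reading part of the text, it is in the longest state that is a suffix of that part. The failure link of a non-empty state leads to its longest proper suffix that is a state. These links form a tree, and we number the states in preorder of this tree. The states that have a given state $z$ as a suffix then form an interval $I(z)$. Each pattern also points to the longest pattern that is a proper suffix of it. With hashing, all of this is built in $O(m)$ expected time~\cite{AC,FKS}.

For a state $v$ and a string $u$, let $\nxt(v,u)$ be the longest state that is a suffix of $vu$. Let $\out(v,u)$ be the longest pattern that is a suffix of $vu$, if there is one. Reading $u$ from $v$ leads to $\nxt(v,u)$, and the patterns ending there are found by following pointers from $\out(v,u)$. The definitions give the following property.

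\begin{lemma}\label{lem:interval}
Let $z$ be a state. If $|z|<|u|$, then whether $z$ is a suffix of $vu$ does not depend on $v$. Otherwise, $z$ is a suffix of $vu$ if and only if $z=z'u$ for a state $z'$ with $v\in I(z')$.
\end{lemma}

\subsection{Arbitrary Patterns}
Assume $w\le\lambda\le m$, round $\sigma$ up to a power of two, and let $k=\floor{\frac12\log_\sigma\lambda}$. If $k=0$ we use the automaton as it is. Otherwise we store $\nxt(\cdot,u)$ for $|u|=k$ and $\out(\cdot,u)$ for $1\le|u|\le k$. These are $O(\sqrt\lambda)$ functions of the state.

By Lemma~\ref{lem:interval}, each function has a family of nested or disjoint intervals such that the innermost interval containing $v$ determines the value at $v$. Outside the intervals the value is constant, and we find it by running the automaton on $u$. Each state contributes at most one interval for $\nxt$, and each pattern $P$ contributes at most $|P|$ intervals for $\out$. Hence the functions consist of $O(m)$ constant pieces in total. Radix sorting the endpoints and sweeping with a stack finds the pieces in $O(m)$ time.

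To store a function, list the values of its pieces and cut the states into chunks of $w$ consecutive states. For each chunk store the index of the piece containing its first state. For each state store, in $O(\log w)$ bits, the offset of its own piece from that index. The function can now be evaluated in constant time. A run of equal offsets can be written a word at a time using multiplication. So the space and construction time for one function are $O(m\log w/w)$ plus its number of pieces.

For $|u|\le k$ we also store $\last(v,u)$, the largest $i\le|u|$ for which $\out(v,u[1,i])$ exists, or $0$ if there is none. An entry takes $O(\log w)$ bits. To get the packed array for $u$, copy the array for $u[1,|u|-1]$ and write $|u|$ over the pieces where $\out(\cdot,u)$ exists. In total we use $O(m+\sqrt\lambda\,m\log w/w)=O(\lambda m/w)$ words and time.

\paragraph{Algorithm M} (\emph{Packed Multi-String Search}). Start with $v$ equal to the empty state.
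\begin{description}
\item[M1.] [Read] Let $u$ be the next $k$ characters of $Q$, or the rest of $Q$ if fewer remain. Set $i\leftarrow\last(v,u)$.
\item[M2.] [Report] While $i>0$, report $\out(v,u[1,i])$ and the patterns reachable from it as ending at position $i$ of the block, and set $i\leftarrow\last(v,u[1,i-1])$.
\item[M3.] [Advance] Stop if $Q$ is exhausted. Otherwise set $v\leftarrow\nxt(v,u)$ and go to M1.
\end{description}
Every iteration of the loop in M2 reports an occurrence. This proves the following bound.

\begin{lemma}\label{lem:upper}
For $w\le\lambda\le m$, a table of $O(\lambda m)$ bits can be built in expected time $O(\lambda m/w)$ that supports online search in time $O(1+n/\ceil{\log_\sigma\lambda}+\occ)$ with $O(1)$ words of workspace.
\end{lemma}

\subsection{Long Patterns}
For long patterns we use Belazzougui's reduction~\cite{Bel12} with faster components. Let $w=\Theta(\log m)$. A fusion tree~\cite{FW} stores $O(m)$ words in linear space and finds predecessors in time $O(\log_w m)$. The structure of Shi and JaJa~\cite{SJ} stores $O(m)$ axis-parallel rectangles in linear space and lists the $t$ rectangles containing a query point in time $O(\log_w m+t)$.

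\begin{lemma}\label{lem:upperlong}
Under the assumptions of Theorem~\ref{thm:long}, a table of $O(m)$ words supports search in time $O((n/y)\log_w m+\occ)$ with $O(1)$ words of workspace.
\end{lemma}
\begin{proof}
Tables of size $O(m)$ let us reverse or re-encode the characters of a word in constant time. Cut $Q$ into blocks of length $y$, padding the last one with a new letter.

For $|z|\le y$, the strings of length $y$ with prefix $z$ form a lexicographic range $J(z)$. Suppose we have $O(m)$ such ranges, where each $z$ is a substring of a pattern or of a reversed pattern. Store their endpoints in a compacted trie whose letters are whole words, with edge labels represented by pointers into the patterns. Give each node a perfect hash table and a fusion tree on its outgoing letters. This takes $O(m)$ words. We rank a block among the endpoints by descending with hashing and using at most one fusion tree, at the point where the descent stops. The time is $O(y/\log_\sigma m+\log_w m)=O(\log_w m)$.

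Suppose we read block $u$ in state $v$. Ranking the reversal of $u$ gives the longest state that is a suffix of $u$. Ranking $u$ tells us whether $u$ is a substring of a pattern. If it is, we get a pointer to a fusion tree on the endpoints of the intervals $I(z')$ for which $z'u$ is a state. These trees have total size $O(m)$. By Lemma~\ref{lem:interval} we obtain $\nxt(v,u)$.

Since the patterns have length at least $y$, an occurrence ending in the block corresponds to a split $P=z'z''$ with $1\le|z''|\le y$ and $(v,u)\in I(z')\times J(z'')$. There are at most $m$ such rectangles. We replace $u$ by its rank among their endpoints and make one Shi--JaJa query.
\end{proof}

\section{The Hard Inputs}\label{sec:hard}
From now on $m$ is sufficiently large and $w\le\lambda\le m^{1/200}$. Then $\lambda\ge\log m$ is also large. We want patterns of length at least $y$, where $1\le y\le\lambda^2$. Write $[t]=\{1,\ldots,t\}$. Let $B=\lambda^{24}$, let $h$ be the largest integer with $B^{h+1}\le m$, and let $q=B^{h-1}$. The table has $S=\floor{\lambda m/w}$ cells. We have
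\begin{equation}\label{eq:par}
7\le h\le\lambda,\qquad h=\Theta(\log_\lambda m),\qquad q>m/\lambda^{72},\qquad S\le\lambda B^3q .
\end{equation}

A \emph{track} is a string $x$ of $2h-1$ digits from $[B]$. For $j\in[h]$, its \emph{window} on level $j$ is the pair $(j,x_j\cdots x_{j+h-1})$. For example, when $h=3$ the windows are $(1,x_1x_2x_3)$, $(2,x_2x_3x_4)$ and $(3,x_3x_4x_5)$. The \emph{node} of a window is obtained by deleting its last digit, so each level has $q$ nodes. Let $U=[h]\times[B]^h$ be the set of all windows.

In a sequence of tracks, a \emph{slot} is a pair $(i,j)$, and its window is that of the $i$th track on level $j$. Given $D\subseteq U$, a slot is a \emph{hit} if its window is in $D$.

To turn this into strings, let $\ell_0=\max\{\ceil{\log_\sigma(2hB)},\ceil{y/h}\}$. Give each pair $(j,e)\in[2h-1]\times[B]$ its own string $z_{j,e}\in\Sigma^{\ell_0}$. A digit $e$ at position $j$ of a track is encoded by the codeword $0^{\ell_0+1}\,1\,z_{j,e}\,1$, which has length
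\begin{equation}\label{eq:ell}
\ell=2\ell_0+3=O\bigl(\max\{1,\ \log_\sigma\lambda,\ y/\log_\lambda m\}\bigr).
\end{equation}
A window on level $j$ is encoded by the codewords of its digits at positions $j,\ldots,j+h-1$. Let $\PP_D$ consist of the encoded windows of $D$. Each pattern has length $h\ell\ge y$, and the total length is at most $h^2\ell B^h\le B^{h+1}\le m$.

The text consists of $N=\floor{n/((2h-1)\ell)}$ encoded tracks, padded with 1s to length $n$. Since $h\ell=O(y+\log m)$, the assumptions on $n$ in our theorems give $N\ge1$, and hence
\begin{equation}\label{eq:slots}
Nh=\Omega(n/\ell).
\end{equation}
The string $0^{\ell_0+1}$ appears in the text only at the start of a codeword, and every codeword names its position in a track. So an encoded window can only match the corresponding positions of a single track, and we have the following correspondence.

\begin{lemma}\label{lem:code}
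The occurrences of $\PP_D$ in the text are in one-to-one correspondence with the hits. The position of an occurrence determines its slot.
\end{lemma}

Our aim is to show that a matcher spends $\Omega(1)$ steps per slot.

\section{Short Texts}\label{sec:short}
This section treats the case $N\le q$. We first prove a lower bound for a two-player problem and then reduce that problem to detecting a hit.

\subsection{A Bound for Rectangle Partitions}
Let $B'=\floor{B/2}$. For each $i\in[M]$, Alice holds a pair $a_i=(k_i,c_i)\in[B']\times\{0,1\}$ and Bob holds a string $b_i\in\{0,1\}^{B'}$. There is a \emph{conflict} at $i$ if $b_i[k_i]\ne c_i$. Let $\nu$ be the distribution in which all $b_i$ and $k_i$ are uniform and independent, and $c_i=b_i[k_i]$.

A \emph{rectangle} is the product of a set of inputs for Alice and a set of inputs for Bob. The next lemma extends P\u{a}tra\c{s}cu's bound for lopsided disjointness~\cite{Pat} from protocols to partitions into rectangles. The conditioning in the proof follows~\cite{BJKS,Pat}. We write $H$ for entropy and $I(\cdot\,;\cdot)$ for mutual information.

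\begin{lemma}\label{lem:partition}
Let $R$ be a random string independent of the inputs, and let $\Pi$ be a function of $(a,b,R)$ that includes an answer, yes or no. Suppose that for each fixed $R$, every preimage of $\Pi$ is a rectangle. Suppose also that the answer is no with probability at least $9/10$ on every input without conflicts, and with probability at most $1/20$ on every other input. Then, under $\nu$,
$$H(\Pi\mid b,R)\ge\frac{M\log B}{100}\qquad\text{or}\qquad H(\Pi\mid R)\ge\frac{M\sqrt B}{100}.$$
\end{lemma}
\begin{proof}
Assume that both inequalities fail. Let $G_i$ consist of an independent fair coin, together with $a_i$ if it shows heads and $b_i$ if it shows tails. Given $G=(G_1,\ldots,G_M)$ and $R$, the $2M$ variables $a_i,b_i$ are independent. Therefore
\begin{align*}
\textstyle\sum_i I(\Pi;a_i\mid G,R)&\le I(\Pi;a\mid G,R)\le I(\Pi;a\mid b,G,R)\le H(\Pi\mid b,R),\\
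\textstyle\sum_i I(\Pi;b_i\mid G,R)&\le I(\Pi;b\mid G,R)\le H(\Pi\mid R).
\end{align*}
Let $\Gamma_i=(\Pi,G_{-i},R)$, where $G_{-i}$ omits $G_i$. The $i$th terms on the left equal $\frac12I(\Gamma_i;a_i\mid b_i)$ and $\frac12I(\Gamma_i;b_i\mid a_i)$. By averaging there is an $i$ such that, writing $\Gamma=\Gamma_i$, $(k,c)=a_i$ and $\beta=b_i$,
\begin{equation}\label{eq:info}
I(\Gamma;k\mid\beta)\le\frac{\log B}{25}\qquad\text{and}\qquad I(\Gamma;\beta\mid k,c)\le\frac{\sqrt B}{25}.
\end{equation}

Put arbitrary values $(k,c)$ and $\beta$ at coordinate $i$, with or without a conflict, and draw the other coordinates from $\nu$. Given $G_{-i}$ and $R$, the players' inputs are independent and each value of $\Pi$ is a rectangle. Hence the probability that $\Gamma=\gamma$ factors as $f_\gamma(k,c)\,g_\gamma(\beta)$. We scale the factors so that $g_\gamma$ is a probability distribution. Let $\pi_\gamma(k,c)$ be the probability under $g_\gamma$ that $\beta[k]=c$. Let $\nu'$ be $\nu$ with the bit $c_i$ flipped. A triple $(\gamma,k,c)$ then has probability
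\begin{equation}\label{eq:triple}
\frac{f_\gamma(k,c)\,\pi_\gamma(k,c)}{B'2^{B'}}\ \text{ under }\nu,\qquad
\frac{f_\gamma(k,c)\,(1-\pi_\gamma(k,c))}{B'2^{B'}}\ \text{ under }\nu'.
\end{equation}

Let $L_\gamma=\{(k,c):\pi_\gamma(k,c)>0.9\}$. Its pairs have distinct first components. We bound the probability under $\nu$ that $(k,c)\in L_\Gamma$ in two cases.

First consider $|L_\Gamma|>\sqrt B+1$. Given $(\gamma,k,c)$, the string $\beta$ is distributed as $g_\gamma$ conditioned on $\beta[k]=c$. The second quantity in \eqref{eq:info} is the expectation of the non-negative difference between $B'-1$ and the entropy of this distribution. If $(k,c)\in L_\gamma$, then for every other $(k',c')\in L_\gamma$ we have $\beta[k']=c'$ with conditional probability at least $0.8$. That bit has entropy at most $3/4$, so the difference is at least $(|L_\gamma|-1)/4$. By Markov's inequality this case has probability at most $4/25$.

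Next consider the event that $|L_\Gamma|\le\sqrt B+1$ and $k$ appears in $L_\Gamma$. If $k$ were independent of $\Gamma$, it would have probability at most $4/\sqrt B$. Since $k$ is independent of $\beta$, we have $I(\Gamma;k)\le I(\Gamma;k\mid\beta)$. By \eqref{eq:info} and the data processing inequality, the true probability is at most $(1+\frac1{25}\log B)/\log(\sqrt B/4)\le1/10$.

So with probability at least $0.9-0.16-0.1=0.64$ under $\nu$, the answer is no and $\pi_\Gamma(k,c)\le0.9$. By \eqref{eq:triple}, the answer is no with probability at least $0.64/9>1/20$ under $\nu'$. This is a contradiction, since $\nu'$ always has a conflict.
\end{proof}

\subsection{Detecting a Hit}
A \emph{tester} preprocesses $D\subseteq U$ into a table of $S$ cells. It is then given $N$ tracks for free and must decide whether there is a hit. It may be randomized, has unlimited workspace, and may err with probability $2/5$ on each input.

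\begin{lemma}\label{lem:short}
If $1\le N\le q$, every tester makes $\Omega(Nh)$ expected probes on some input without hits.
\end{lemma}
\begin{proof}
Let $t$ bound the expected number of probes on inputs without hits. Consider the two-player problem with $M=qh$ coordinates, indexed by the nodes. We write a node as $(j,es)$ with $e\in[B]$ and $s\in[B]^{h-2}$.

We first turn the inputs into tracks and windows, as in~\cite{Pat}. For each $(j,s)$, Alice sorts the $B$ values $a_{(j,es)}$, $e\in[B]$, into a list $\eta_{j,s}$. She fixes a permutation $\phi_{j,s}$ of $[B]$ with $\eta_{j,s}[\phi_{j,s}(e)]=a_{(j,es)}$. There are at most $4^B$ possible sorted lists, so the collection $\eta$ of all lists takes $2M$ bits. Alice extends each of the $q$ strings $x_1\cdots x_{h-1}$ to a track by setting
$$x_{j+h-1}=\phi_{j,\,x_{j+1}\cdots x_{j+h-2}}(x_j)\qquad\text{for }j=1,\ldots,h.$$
On each level the map $es\mapsto s\,\phi_{j,s}(e)$ is a bijection. Hence every node $(j,es)$ is used by exactly one track, whose window there is $(j,e\,s\,\phi_{j,s}(e))$. From $b$ and $\eta$ define
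$$D=\{(j,e\,s\,e')\ :\ \eta_{j,s}[e']=(k,c)\text{ with }b_{(j,es)}[k]\ne c\}.$$
Alice's tracks have a hit if and only if there is a conflict.

Split the tracks into $\ceil{q/N}$ groups of $N$, repeating a track to fill the last group. Build $\Theta(\log m)$ independent tables for $D$. For each group, run the tester on these tables in turn, with independent random bits. \emph{Dismiss} the group as soon as its no answers outnumber its yes answers by $8$. The final answer is no if all groups are dismissed.

For one group, the lead of the no answers is a biased random walk. A group with a hit is dismissed with probability at most $(2/3)^8<1/20$. For a group without hits the drift is at least $1/5$, so the expected number of runs is at most $40$. By Hoeffding's inequality, such a group survives with probability at most $1/(10m)$ if there are enough tables. The answer therefore meets the error bounds of Lemma~\ref{lem:partition}. Let $C$ be the set of cells probed in all tables. Whether a run takes place depends only on the earlier runs for its group, so on inputs without conflicts $\mathbb E|C|\le40\ceil{q/N}t$.

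Let $R$ be all the random bits. Let $\Pi$ consist of $\eta$, the set $C$, the contents of $C$, and the answer. For fixed $R$, an input produces a given value of $\Pi$ if and only if both of the following hold.
\begin{itemize}
\item Alice's lists are $\eta$. When probes are answered from the given contents, the procedure on her tracks probes exactly $C$ and returns the given answer.
\item The tables built from $b$ and the given $\eta$ have the given contents on $C$.
\end{itemize}
The first condition concerns only $a$ and the second only $b$, so the preimages are rectangles.

Suppose that $40\ceil{q/N}t\le M/1000$. By \eqref{eq:par} the tables have at most $B^4M$ cells. Summing the entropies of the indicators of the cells and using concavity gives $H(C)\le(M/1000)\log(3000B^4)$. The contents of $C$ are determined by $b,R,\eta$ and $C$, and otherwise they cost $w$ bits per cell. Hence
\begin{align*}
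H(\Pi\mid b,R)&\le2M+H(C)+1<M\log B/100,\\
H(\Pi\mid R)&\le2M+H(C)+1+wM/1000<M\sqrt B/100.
\end{align*}
This contradicts Lemma~\ref{lem:partition}. So $t=\Omega(MN/q)=\Omega(Nh)$.
\end{proof}

\section{Long Texts}\label{sec:longtext}
We now treat the case $N>q$. Set
$$p=\lambda^{-2},\qquad\tau=q/\lambda,\qquad\xi=p\tau=q/\lambda^3.$$
Let $\mu$ be the distribution that puts each window into $D$ independently with probability $p$. In this section $D$ is drawn from $\mu$, and all tracks are uniform and independent of each other and of $D$.

\subsection{Nearly Unbiased Windows}
We use the following form of the decomposition into dense sources~\cite{GLMWZ,CDGS}.

\begin{lemma}\label{lem:dense}
Every family of subsets of $U$ can be partitioned into a remainder of measure at most $2^{-4q}$ and a number of parts, such that each part $\mathcal B$ has a set $K\subseteq U$ of size at most $4\lambda^8q$ with the following property. For every $F\subseteq U\setminus K$ and every event $E$ determined by $D\cap F$,
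$$\mu(E\mid\mathcal B)\le2^{|F|/\lambda^8}\mu(E).$$
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the family of sets not yet assigned, and suppose $\mu(\mathcal R)>2^{-4q}$. Choose a maximal $K$ for which some $A\subseteq K$ satisfies
$$\mu(D\cap K=A\mid\mathcal R)\ge2^{|K|/\lambda^8}\mu(D\cap K=A).$$
The empty set qualifies, so $K$ exists. The left side is at most $2^{4q}\mu(D\cap K=A)$, which bounds $|K|$. Make $\mathcal B=\{D\in\mathcal R:D\cap K=A\}$ a part and repeat. If an event $D\cap F=A'$ violated the claim, multiplying the two inequalities would show that $K\cup F$ qualifies, contrary to maximality. Every $E$ is a disjoint union of such events.
\end{proof}

\subsection{A Single Phase}
Testing $\tau$ windows one at a time finds about $\xi$ hits. The key lemma says that no table allows much more, except with exponentially small probability.

\begin{lemma}\label{lem:phase}
Fix any map from sets $D$ to tables of $S$ cells. Consider a deterministic algorithm that is given $q$ tracks for free and makes at most $\tau$ probes. The probability that it outputs a set of $40\xi$ slots, all of which are hits, is at most $2^{-q/\lambda^8}$.
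\end{lemma}
\begin{proof}
A \emph{view} is a set of at most $\tau$ cells together with their contents. There are at most $((S+1)2^w)^\tau\le2^{3q}$ views. For each view, apply Lemma~\ref{lem:dense} to the family of sets $D$ whose tables agree with it. Except with probability $2^{3q}2^{-4q}=2^{-q}$, the set $D$ lies in no remainder. Then every set $C$ of at most $\tau$ cells determines a view, a part containing $D$, and the set $K(C,D)$ of that part. By \eqref{eq:par} the number of sets $C$ is at most $(3S/\tau)^\tau\le\lambda^{96\tau}$.

We first show that, with high probability, every $K(C,D)$ contains the windows of at most $16\tau$ slots. Call a node \emph{heavy} for a set $K$ if it is the node of more than $\lambda^{12}$ windows of $K$, and \emph{light} otherwise. At most $\rho=4q/\lambda^4$ nodes are heavy for $K(C,D)$.

Let $u=q/\lambda^2$. The probability that on some level some set of $\rho$ nodes is used by at least $u$ tracks is at most
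$$h\binom q\rho\binom qu\Bigl(\frac\rho q\Bigr)^u\le\lambda^{1+4\rho}\Bigl(\frac{12}{\lambda^2}\Bigr)^u\le2^{-u}.$$
If this does not happen, then for every $C$ at most $hu\le\tau$ slots have a heavy node.

For the light nodes fix $D$ and $C$, and reveal the digits of the tracks in order. Different slots end at different digits. Given all digits before the last digit of a slot, the probability that its node is light and its window lies in $K(C,D)$ is at most $\lambda^{12}/B=\lambda^{-12}$. So the probability that some $C$ has $15\tau$ such slots is at most
$$\lambda^{96\tau}\binom{q\lambda}{15\tau}\lambda^{-180\tau}\le\lambda^{(96+30-180)\tau}\le2^{-\tau}.$$

Let $W$ be the set of windows of the tracks, and let $K=K(C,D)$ for the set $C$ that the algorithm actually probes. Outside the events above,
\begin{equation}\label{eq:known}
|W\cap K|\le16\tau.
\end{equation}

Next we bound repetitions. On a given level, a track repeats the window of an earlier track with conditional probability at most $q/B^h=1/B$. With $u'=q/\lambda^4$, the probability that some level has $u'$ repetitions is at most $h\binom q{u'}B^{-u'}\le2^{-u'}$. Otherwise there are at most $hu'\le\xi$ repetitions in total. Let $A$ be the set of windows of the output slots. If $40\xi$ slots are output, then
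\begin{equation}\label{eq:distinct}
|A|\ge39\xi.
\end{equation}

Finally we count the windows in $D$. By Hoeffding's inequality, a sum of at most $q\lambda$ independent indicators deviates from its mean by more than $\xi$ in a given direction with probability at most $2^{-2q/\lambda^7}$. Since $W$ is independent of $D$, except with this probability we have
\begin{equation}\label{eq:total}
|W\cap D|\le p|W|+\xi.
\end{equation}
Let $F=W\setminus(K\cup A)$. For fixed tracks the algorithm is a decision tree, and the sets $D$ reaching a leaf are exactly those that agree with the view at that leaf. The parts belonging to these views are therefore disjoint. On each part, $F$ is a fixed set of at most $q\lambda$ windows disjoint from $K$. By Lemma~\ref{lem:dense}, except with probability $2^{q/\lambda^7}2^{-2q/\lambda^7}=2^{-q/\lambda^7}$ we have
\begin{equation}\label{eq:hidden}
|F\cap D|\ge p|F|-\xi.
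\end{equation}

The six exceptional probabilities sum to less than $2^{-q/\lambda^8}$. Suppose that no exception occurs and that the algorithm succeeds, so $A\subseteq D$. Then \eqref{eq:known}, \eqref{eq:total} and \eqref{eq:hidden} give
$$|A|+p(|W|-16\tau-|A|)-\xi\ \le\ |A|+|F\cap D|\ \le\ |W\cap D|\ \le\ p|W|+\xi .$$
Hence $(1-p)|A|\le18\xi$, which contradicts \eqref{eq:distinct}.
\end{proof}

\subsection{The Whole Search}
\begin{lemma}\label{lem:longtext}
If $N>q$, every matcher with a table of $S$ cells and at most $m/\lambda^{100}$ words of workspace needs expected time $\Omega(Nh)$ on some input from Sec.~\ref{sec:hard} with $\occ\le n/\lambda$.
\end{lemma}
\begin{proof}
Let $T$ bound the expected time on these inputs. Since $Nh\le n$, we may assume $T\le n$.

On a random input, $\occ$ has mean $pNh$ by Lemma~\ref{lem:code}, so it exceeds $n/\lambda$ with probability at most $1/\lambda$. Two distinct slots have the same window only if they are on the same level, and then with probability $B^{-h}$. The variance of $\occ$ is therefore at most $pNh+pN^2hB^{-h}$. By Chebyshev's inequality, $\occ<pNh/2$ has probability at most $8\lambda^2/q$. Call a run \emph{good} if it is correct, takes at most $10T$ steps, and reports at least $pNh/2$ distinct occurrences. A run is good with probability at least $2/3-1/10-o(1)>1/2$. Fix the random bits of the matcher so that this remains true.

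Divide the first $10T$ steps into phases of $\tau$ steps. Fix a phase number and a content of the workspace. Run the phase from this content on a random input, whether or not that input would lead to it. The phase \emph{touches} a track when it reads a word overlapping the track or reports a position inside it. It touches at most $\tau w\le q$ tracks. The tracks are independent and identically distributed, so we may draw $q$ tracks in advance and use the $i$th of them for the $i$th track touched. The phase is then an algorithm as in Lemma~\ref{lem:phase}. Hence the probability that it makes $40\xi$ distinct reports, and the first $40\xi$ of them are all correct, is at most $2^{-q/\lambda^8}$.

There are at most $10n\le10\cdot2^\lambda$ phases. By \eqref{eq:par} the workspace has at most $m/\lambda^{99}\le q/\lambda^{27}$ bits. By a union bound, the above event occurs for some phase and some content with probability less than $1/2$. So there is a good run in which every phase reports fewer than $40\xi$ distinct occurrences. For this run,
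$$\ceil{10T/\tau}\cdot40p\tau\ge pNh/2 .$$
Thus $10T+\tau\ge Nh/80$. Since $\tau<N/\lambda$, we get $T=\Omega(Nh)$.
\end{proof}

\section{The Tight Bounds}\label{sec:together}
\paragraph{Theorems~\ref{thm:main} and~\ref{thm:long}.}
The upper bound of Theorem~\ref{thm:main} is Lemma~\ref{lem:upper}. For Theorem~\ref{thm:long}, take the better of Lemmas~\ref{lem:upper} and~\ref{lem:upperlong}.

For the lower bounds use the inputs of Sec.~\ref{sec:hard}, with $y=1$ for Theorem~\ref{thm:main}. In Theorem~\ref{thm:long} we have $y\le\log^2m\le\lambda^2$, as required. In both cases $\ell=O(r)$ by \eqref{eq:ell}, so $Nh=\Omega(n/r)$ by \eqref{eq:slots}. If $N\le q$, a matcher that decides whether some pattern occurs is a tester by Lemma~\ref{lem:code}, and Lemma~\ref{lem:short} applies. This covers all $n\le m/\lambda^{100}$ and proves (iii). If $N>q$, Lemma~\ref{lem:longtext} applies, which completes (ii).

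\paragraph{Theorem~\ref{thm:online}.}
For the upper bound we may assume $m\ge\sqrt n$, since raising $m$ to this value changes $r$ by at most a constant factor. Apply Lemma~\ref{lem:upper} with $\lambda=\max\{w,\ceil{n/m}\}$. The preprocessing takes expected time $O(m+n/w)$, and $\log\lambda\ge\frac12\log(nw/m)$.

For the lower bound, let $T$ bound the total expected time on inputs without occurrences. We may assume $T\le n$. Set $\lambda=\ceil{cnw/m}$. If $\lambda>m^{1/200}$, then $\lambda^{201}>\lambda m\ge n$, so $r=\Omega(w/\log\sigma)$. The claim is then the cost of reading the text, which is necessary for the pattern $0$ and the text $1^n$. Otherwise we use Sec.~\ref{sec:hard} with $y=1$ and build a tester for $q$ tracks.

A \emph{segment} is the encoding of $q$ tracks, followed by enough 1s to cover the allowed delay and reach a word boundary. All segments have the same length $n_0\le4qh\ell\le m$. Let $s=\floor{n/n_0}\ge1$. Given $D$, call a segment \emph{free} if it has no hit. If no segment is free, the table records this and the tester always answers yes.

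Otherwise choose free segments $Q_1,\ldots,Q_s$ greedily, where $Q_i$ maximizes the expected time that the algorithm spends on it after reading $\PP_D$ and $Q_1\cdots Q_{i-1}$. The text $Q_1\cdots Q_s$, padded with 1s, has no occurrence. So for some $i$, the algorithm spends expected time at most $T/s$ on \emph{every} free segment that follows $Q_1\cdots Q_{i-1}$.

The tester's table holds the registers and the used memory cells of the algorithm just before it reads segment $i$. With probability at least $99/100$ the algorithm has made at most $100n$ steps by then. If not, the table records a failure and the tester answers arbitrarily. With perfect hashing~\cite{FKS}, the table takes $O(nw)\le\lambda m$ bits and any memory cell is retrieved with $O(1)$ probes.

Given $q$ tracks, the tester continues the algorithm on their segment and keeps all writes in its own workspace. It answers yes if an occurrence is reported. It errs with probability at most $1/3+1/100<2/5$, and it makes $O(1+T/s)$ expected probes when there is no hit. By Lemma~\ref{lem:short},
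$$T=\Omega(sqh)=\Omega(n/\ell)=\Omega(n/r).$$
This proves Theorem~\ref{thm:online}.

\section{Remarks and Open Problems}\label{sec:remarks}
Theorem~\ref{thm:main} also applies beyond its stated setting. The texts containing a pattern of $\PP$ are recognized by a deterministic automaton with at most $m+1$ states. So for $w=\Theta(\log m)$ and $n=\sqrt m$, no representation of binary $m$-state automata in $m\log^{O(1)}m$ words can decide acceptance of a packed string with $o(n/\log\log m)$ probes. Also, we may take $w\le m^{1/200}$ to be the number of bits in a disk block and the workspace to be the internal memory. With a table of $mw^{O(1)}$ bits, one block transfer then serves only $O(\ceil{\log_\sigma w})$ text characters on average.

Two questions remain.
\begin{itemize}
\item What is the complexity of offline matching with linear workspace? This is the version studied in~\cite{KK25}, and we do not rule out time $O(n/\log_\sigma n+m+\occ)$ for it. Cell-probe arguments that give the workspace for free cannot do so, since the workspace can then hold all the patterns.
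\item Does Theorem~\ref{thm:main}(ii) hold for deciding whether any pattern occurs? We have shown this for short texts, but for long texts with random access our proof measures progress by the occurrences reported.
\end{itemize}

\end{document}
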